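\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\S}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\dist}{\mathbf d}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\an}[1]{\langle #1\rangle}

\title{An elementary proof of well-posedness for systems of fermions}
\author{Claude}
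\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Suzzoni showed that $i\partial_t\gamma=[-\Delta+\rho_\gamma,\gamma]$ is globally well-posed in the energy space on the spheres and tori of dimensions $2$ and $3$, and around translation invariant equilibria on $\R^2$ and $\R^3$. We give one self-contained proof for the six cases, including uniqueness among all continuous solutions. Dispersion enters through a single short-time kernel bound, which we obtain by Poisson summation.
\end{abstract}

\tableofcontents

\section{Motivations}

This paper concerns the mean-field equation for fermions with a repulsive contact interaction,
\begin{equation}\label{eqop}
i\partial_t\gamma=[-\Delta+\rho_\gamma,\gamma].
\end{equation}
The unknown is a non-negative operator on $L^2(M)$, and $\rho_\gamma$ is the diagonal of its kernel. Throughout, $M$ is $\S^d$, $\T^d=\R^d/2\pi\Z^d$ or $\R^d$, with $d\in\{2,3\}$. For this equation and its variants, see \cite{LS,dS,CHP,CU}. Our aim is a simpler proof of the two main theorems of \cite{dS}.

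We write $\gamma=\sum_j|u_j\rangle\langle u_j|$ and estimate in $L^2$ the difference of two solutions of the system satisfied by the $u_j$. This one estimate gives existence, uniqueness and continuity. Section \ref{sec-disp} contains the dispersive bounds, Section \ref{sec-wp} solves the system, and Section \ref{sec-op} returns to operators.

\subsection{Density operators and families of functions}

We write $\an{\phi,\psi}=\int_M\overline\phi\psi$ and $S(t)=e^{it\Delta}$. A \emph{density operator} is a bounded operator $\gamma\geq0$ such that $\Tr(1_E\gamma1_E)<\infty$ for all bounded measurable $E\subset M$. A \emph{family} is a sequence $u=(u_j)_{j\in\Z}$ in $L^2(M)$ such that
$$
\an{\phi,\gamma_u\phi}=\sum_j|\an{\phi,u_j}|^2
$$
defines a density operator $\gamma_u$. It is \emph{one-sided} if $u_j=0$ for $j<0$. We fix an orthonormal basis $(e_j)_{j\geq0}$ of $L^2(M)$ and set $e_j=0$ for $j<0$. If $\gamma=AA^*$, then $\gamma=\gamma_u$ for the one-sided family $u_j=Ae_j$.

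We view families as functions with values in $\ell^2(\Z)$. Thus $|u|^2=\sum_j|u_j|^2$, $\overline u\cdot v=\sum_j\overline{u_j}v_j$, $\|u\|_p$ is the $L^p$ norm of $|u|$, and $\|u\|_{H^1}^2=\|u\|_2^2+\|\nabla u\|_2^2$. By Minkowski's inequality, the embedding $H^1\subset L^2\cap L^6$ holds for such functions. Operators act on each coordinate. For $B$ bounded on $L^2(M)$ we have $\int_E|Bu|^2=\Tr(1_EB\gamma_uB^*1_E)$. Hence $\rho_{\gamma_u}=|u|^2$, and
\begin{equation}\label{gauge}
\gamma_u=\gamma_v\quad\Longrightarrow\quad |Bu|=|Bv|\ \text{ almost everywhere.}
\end{equation}

Let $\nu_\gamma$ be the centred complex Gaussian law on $L^2_{\rm loc}(M)$ with covariance $\gamma$. If $\gamma=\gamma_u$, it is the law of $\sum_jg_ju_j$, where the $g_j$ are independent standard complex Gaussian variables. The distance used in \cite{dS} is the Wasserstein distance
$$
\dist(\gamma,\gamma')=\inf\big(\E\|X-X'\|_{H^1}^2\big)^{1/2}\in[0,\infty],
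$$
the infimum being over the couplings $(X,X')$ of $\nu_\gamma$ and $\nu_{\gamma'}$. The next lemma is our only use of probability. It is a form of the known identity between the Wasserstein and Procrustes distances, see \cite{MPZ}.

\begin{lemma}\label{lem-dist}
(i) For all families $u,v$, we have $\dist(\gamma_u,\gamma_v)\leq\|u-v\|_{H^1}$.

(ii) If $u$ is one-sided and $\dist(\gamma_u,\gamma')<\delta$, there is a family $v$ with $\gamma_v=\gamma'$ and $\|u-v\|_{H^1}<\delta$.
\end{lemma}

\begin{proof}
For (i), use the coupling $(\sum g_ju_j,\sum g_jv_j)$. For (ii), take a coupling with $\E\|X-X'\|_{H^1}^2<\delta^2$, defined on $\Omega=L^2_{\rm loc}\times L^2_{\rm loc}$ so that $L^2(\Omega)$ is separable. The map $\an{\phi,X}\mapsto(\an{\phi,u_j})_j$, for $\phi\in\mC_c^\infty(M)$, is a linear isometry from a subspace of $L^2(\Omega)$ into $\ell^2(\N)$. Extend it to an isometry $L:L^2(\Omega)\to\ell^2(\Z)$ by sending the orthogonal complement into the negative coordinates. Seeing $X$ and $X'$ as functions from $M$ to $L^2(\Omega)$, we have $LX=u$, and we take $v=LX'$.
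\end{proof}

The triangle inequality for $\dist$ follows by applying (ii) twice, with $\gamma_u$ the middle operator, and then (i). By (ii) we also have
\begin{equation}\label{sep}
\big|\an{\phi,\gamma\phi}^{1/2}-\an{\phi,\gamma'\phi}^{1/2}\big|\leq\dist(\gamma,\gamma')\|\phi\|_2 .
\end{equation}
So $\dist$ separates points, and convergence for $\dist$ implies convergence in operator norm.

\subsection{Equilibria and their perturbations}

On $\R^d$, let $f$ be bounded with $(1+|\xi|)f\in L^2$. Let $f(D)$ be the Fourier multiplier by $f$, and set $\gamma_f=f(D)f(D)^*$ and $m=(2\pi)^{-d}\|f\|_2^2$. \emph{When $M$ is compact we take $f(D)=\gamma_f=0$ and $m=0$}, so that all cases are treated together. Constants may depend on $M$ and $f$.

The equilibrium $\gamma_f$ is represented at every time by the free solution
$$
y(t)=\big(S(t)f(D)e_j\big)_j .
$$
On $\R^d$, Parseval's identity gives
\begin{equation}\label{parseval}
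\sum_j|h(D)e_j(x)|^2=(2\pi)^{-d}\|h\|_2^2\qquad(h\in L^2,\ x\in\R^d).
\end{equation}
Therefore $|y|^2=m$, and $y,\nabla y$ are bounded and continuous from $\R$ to $L^\infty$.

Let $\mB_R$ be the set of families $u$ with $\dist(\gamma_u,\gamma_f)<R$. By Lemma \ref{lem-dist}, it contains $y(t)+z$ whenever $\|z\|_{H^1}<R$, and conversely every $u\in\mB_R$ satisfies
\begin{equation}\label{rep}
\gamma_u=\gamma_{y(0)+\zeta}\quad\text{for some $\zeta$ with }\|\zeta\|_{H^1}<R.
\end{equation}
Set $V_u=|u|^2-m$. Then $V_u=|\zeta|^2+2\Re\,\overline{y(0)}\cdot\zeta$ and $|V_uu|^2=V_u^2(m+V_u)$, so the Sobolev embedding gives
\begin{equation}\label{pot}
\|V_u\|_2+\|V_u\|_3+\|V_uu\|_2\leq C_R\qquad(u\in\mB_R).
\end{equation}

\subsection{Main results}

Let
$$
\Sigma_f=\big\{AA^*\ :\ A=f(D)+Q,\ \Tr(Q^*(1-\Delta)Q)<\infty\big\}.
$$
This is the space of \cite{dS}, where such a factor $A$, which like $f(D)$ need not be self-adjoint, is called a square root. For compact $M$ it is the set $\Sigma$ of operators $\gamma\geq0$ with $\Tr((1-\Delta)\gamma)<\infty$.

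Taking $z_j=Qe_j$, we see that $\Sigma_f$ consists of the operators $\gamma_{y(0)+z}$ with $z\in H^1$ one-sided. By Lemma \ref{lem-dist}(i), $\dist$ is finite on $\Sigma_f$, which is thus a metric space. By (ii), a sequence converging to $\gamma_{y(0)+z}$ can be written $\gamma_{y(0)+z^k}$ with $z^k\to z$ in $H^1$. In particular $\gamma\mapsto\rho_\gamma-m$ is continuous from $\Sigma_f$ to $L^2\cap L^3$.

We understand \eqref{eqop} in the weak sense: $\gamma\in\mC(\R,\Sigma_f)$ is a solution if, for all $\phi,\psi\in\mC_c^\infty(M)$,
\begin{equation}\label{weak}
i\partial_t\an{\phi,\gamma\psi}=\an{H\phi,\gamma\psi}-\an{\phi,\gamma H\psi},\qquad H=-\Delta+\rho_\gamma-m,
\end{equation}
as distributions in $t$. Subtracting $m$ does not change the commutator. The following are Theorems 1 and 2 of \cite{dS}.

\begin{theo}\label{th1}
Let $M\in\{\S^2,\S^3,\T^2,\T^3\}$. Every $\gamma_0\in\Sigma$ is the initial datum of exactly one solution $\gamma\in\mC(\R,\Sigma)$ of \eqref{eqop}. If a sequence of data converges for $\dist$, so do the solutions, uniformly on bounded time intervals.
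\end{theo}

\begin{theo}\label{th2}
Let $M\in\{\R^2,\R^3\}$ and let $f$ be bounded with $(1+|\xi|)f\in L^2$. Then $(\Sigma_f,\dist)$ is a metric space, and the conclusions of Theorem \ref{th1} hold with $\Sigma_f$ in place of $\Sigma$.
\end{theo}

The proof in \cite{dS} goes through an equation on random fields, which it solves by three separate contraction arguments. They rest on the Strichartz estimates of \cite{BGT} for surfaces, on trilinear estimates in Bourgain spaces from \cite{Bou,BGTmulti} for $\T^3$ and $\S^3$, and on the Euclidean Strichartz estimates. The laws of the solutions are then studied in order to return to operators. The later treatment of $\T^3$ by Chen and Urban \cite{CU} also uses Bourgain spaces. We need none of these estimates.

The argument closest to ours is that of Burq, G\'erard and Tzvetkov \cite[Theorem 3]{BGT} for the scalar cubic equation on compact three-manifolds. We take from it the idea of combining time intervals of length $1/N$ at frequency $N$ with Yudovich's uniqueness method \cite{Yud}, which Vladimirov \cite{Vla} had brought to Schr\"odinger equations. A version that tracks the initial data is in \cite{LaSh}. The proof in \cite{BGT} uses a semiclassical parametrix and the endpoint theorem of Keel and Tao \cite{KT}. Here Poisson summation replaces the first. Young's inequality replaces the second, because we work directly in $L^2_tL^\infty_x$ and measure the nonlinearity only in $L^2$. Short-time $L^2_tL^\infty_x$ bounds also appear in \cite{BSS,Pla}, and our handling of the source term is in the spirit of \cite{KTz}. Factorising $\gamma$ and using a modified energy around $y$ are ideas that we keep from \cite{dS}.

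\begin{remark}
The contraction arguments of \cite{dS} also give locally Lipschitz dependence on the data. This is not part of the two theorems, and we do not recover it.
\end{remark}

\section{Dispersion on \texorpdfstring{$\S^d$, $\T^d$ and $\R^d$}{Sd, Td and Rd}}\label{sec-disp}

For $n\in\N$, let $\Pi_n$ be the spectral projection on $\{1-\Delta\leq4^n\}$. Set $\Pi_\infty=1$, and $P_k=\Pi_k-\Pi_{k-1}$ for $k\geq1$.

\subsection{The linear flow for short times}

\begin{proposition}\label{prop-lin}
Let $N=2^n$ and $g=\Pi_ng\in L^2(M,\ell^2)$. Then
$$
\|g\|_\infty^2\leq CN^d\|g\|_2^2,\qquad\int_{|t|\leq1/N}\|S(t)g\|_\infty^2\,dt\leq CN\|g\|_2^2 .
$$
\end{proposition}

Dimension $3$ requires a kernel bound. Fix an even $\chi\in\mC_c^\infty((-2,2))$ with $\chi\geq0$ and $\chi=1$ on $[-1,1]$. Let $B_N=\chi(\sqrt{-\Delta}/N)$ on $\R^3$ and $\T^3$, and $B_N=\chi(\sqrt{1-\Delta}/N)$ on $\S^3$. In each case $\Pi_n\leq B_N$.

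\begin{lemma}\label{lem-ker}
For $d=3$ and $|t|\leq1/(8N)$, the kernel $K_t$ of $B_NS(t)$ satisfies $|K_t|\leq C\mu(t)$, where $\mu(t)=\min(N^3,|t|^{-3/2})$.
\end{lemma}

\begin{proof}
Note that $\mu(t)\geq1$ for these times.

\emph{On $\R^3$}, the operator is the convolution with the radial function
$$
\kappa_t(x)=\Big(\frac N{2\pi}\Big)^3\int\chi(|\eta|)e^{iN(x\cdot\eta-tN|\eta|^2)}d\eta .
$$
Clearly $|\kappa_t|\leq CN^3$. The explicit kernel of $S(t)$ gives $|\kappa_t|\leq|t|^{-3/2}\|\kappa_0\|_1$, and $\|\kappa_0\|_1$ does not depend on $N$. This settles the Euclidean case. Moreover, for $|x|\geq1$ the phase is $N|x|\Phi(\eta)$, where on $\{|\eta|\leq2\}$ the function $\Phi$ has uniformly bounded derivatives and $|\nabla\Phi|\geq1/2$. Four integrations by parts give
\begin{equation}\label{tail}
|\kappa_t(x)|+|\nabla\kappa_t(x)|\leq C|x|^{-4}\qquad(|x|\geq1).
\end{equation}

\emph{On $\T^3$}, Poisson summation gives the convolution kernel $\sum_{q\in\Z^3}\kappa_t(x+2\pi q)$. At most one term has $|x+2\pi q|<1$, and the others have a bounded sum by \eqref{tail}.

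\emph{On $\S^3$}, the eigenvalues of $1-\Delta$ are the $p^2$ for integers $p\geq1$. The corresponding projections have kernels $p\sin(p\theta)/(2\pi^2\sin\theta)$, where $\theta\in[0,\pi]$ is the geodesic distance. On the other hand, polar coordinates in $\R^3$ give, for $r\in\R$,
$$
h(r):=r\,\kappa_t(r,0,0)=\frac1{2\pi^2}\int_0^\infty\chi(\xi/N)e^{-it\xi^2}\xi\sin(r\xi)\,d\xi .
$$
By Poisson summation in one variable,
$$
K_t=e^{it}\,\frac{\tilde h(\theta)}{\sin\theta},\qquad\tilde h(\theta)=\sum_{q\in\Z}h(\theta+2\pi q).
$$
The function $\tilde h$ is odd and $2\pi$-periodic, so it vanishes at $0$ and $\pi$. By \eqref{tail}, $|h'(r)|\leq C|r|^{-3}$ for $|r|\geq1$. Hence $(\tilde h-h)'$ is uniformly bounded on $[0,\pi/2]$, and so is $\tilde h'$ on $[\pi/2,\pi]$. We get $|\tilde h(\theta)|\leq|h(\theta)|+C\theta\leq C\mu(t)\theta$ on the first interval and $|\tilde h(\theta)|\leq C(\pi-\theta)$ on the second. It remains to divide by $\sin\theta$.
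\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lin}]
The isometries of $M$ act transitively, so the kernel of $\Pi_n$ is constant on the diagonal. Counting eigenvalues, or measuring a ball of frequencies on $\R^d$, shows that this constant is $O(N^d)$. The Cauchy--Schwarz inequality gives the first bound. For $d=2$, the second follows at once.

For $d=3$, let $J$ be an interval of length $1/(8N)$, let $G\in L^2(J,L^1\cap L^2)$, and set $v=\int_JS(-t)G(t)\,dt$. Since $\int_\R\mu=6N$, Lemma \ref{lem-ker} and Young's inequality give
$$
\|\Pi_nv\|_2^2\leq\an{v,B_Nv}\leq C\iint_{J\times J}\mu(t-s)\|G(t)\|_1\|G(s)\|_1\,ds\,dt\leq CN\|G\|_{L^2(J,L^1)}^2 .
$$
As $\int_J\an{G(t),S(t)g}\,dt=\an{\Pi_nv,g}$, duality gives $\int_J\|S(t)g\|_\infty^2dt\leq CN\|g\|_2^2$. Sixteen such intervals cover $[-1/N,1/N]$.
\end{proof}

\subsection{A logarithmic bound for solutions}

For $a\in\N\cup\{\infty\}$, consider
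\begin{equation}\label{sys}
i\partial_tu+\Delta u=\Pi_a(V_uu).\tag{$E_a$}
\end{equation}
The system we want to solve is $(E_\infty)$, and the others are its Galerkin approximations.

\begin{definition}\label{def-sol}
A \emph{solution of size $R$} of \eqref{sys} on an interval $I$ is a map $u\in y+\mC(I,L^2)$, with values in $\mB_R$, whose coordinates satisfy \eqref{sys} as distributions.
\end{definition}

By \eqref{pot} the right-hand side is then bounded in $L^2$, so Duhamel's formula holds. We do not require $u-y\in H^1$. The size depends only on $\gamma_u$, which will matter in Section \ref{sec-op}.

\begin{proposition}\label{prop-log}
Let $u$ be a solution of size $R$ of \eqref{sys} on an interval $I$ of length $2^{-\ell}$, with $\ell\in\N$. For all $n\in\N$,
$$
\int_I\|\Pi_nu(t)\|_\infty^2\,dt\leq C_R\big(4^\ell+2^{-\ell}n\big).
$$
\end{proposition}

\begin{proof}
For $v\in\mB_R$, set
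$$
\alpha_k(v)=2^k\int_{|s|\leq2^{-k}}\|S(s)P_kv\|_\infty^2\,ds .
$$
By \eqref{gauge} and \eqref{rep}, we may replace $v$ by $y(0)+\zeta$ when estimating $\alpha_k(v)$ or $\|\Pi_nv\|_\infty$. By \eqref{parseval}, $|\Pi_ny(0)|^2\leq m$, and $|S(s)P_ky(0)|^2$ is a constant $m_k$ with $\sum_km_k=m$. Proposition \ref{prop-lin} then gives
\begin{equation}\label{alpha}
\|\Pi_nv\|_\infty^2\leq C_R8^n,\qquad\sum_k\alpha_k(v)\leq C\sum_k\big(m_k+4^k\|P_k\zeta\|_2^2\big)\leq C_R .
\end{equation}
The first inequality settles the case $n\leq\ell$.

Let $F=\Pi_a(V_uu)$ and $k>\ell$. Cut $I$ into intervals $J$ of length $2^{-k}$. For $t,t_0\in J$,
$$
\|P_ku(t)\|_\infty\leq\|S(t-t_0)P_ku(t_0)\|_\infty+\int_J\|S(t-s)P_kF(s)\|_\infty\,ds .
$$
By Minkowski's inequality and Proposition \ref{prop-lin}, the $L^2(J)$ norm of the last term is at most $C2^{k/2}\int_J\|P_kF\|_2\leq C(\int_J\|P_kF\|_2^2)^{1/2}$. Thus
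$$
\int_J\|P_ku\|_\infty^2\leq2|J|\,\alpha_k(u(t_0))+C\int_J\|P_kF\|_2^2 .
$$
We average over $t_0\in J$, then sum over $J$ and $k$. By \eqref{alpha} and \eqref{pot},
$$
\sum_{k>\ell}\int_I\|P_ku\|_\infty^2\leq C\int_I\Big(\sum_k\alpha_k(u)+\|F\|_2^2\Big)\leq C_R2^{-\ell}.
$$
For $n>\ell$, we conclude with $\|\Pi_nu\|_\infty^2\leq2\|\Pi_\ell u\|_\infty^2+2n\sum_{\ell<k\leq n}\|P_ku\|_\infty^2$.
\end{proof}

\section{Well-posedness of the system}\label{sec-wp}

\subsection{Stability in \texorpdfstring{$L^2$}{L2}}

\begin{proposition}\label{prop-stab}
Let $T\geq1$ be an integer and $a\leq b\leq\infty$. Let $u$ and $v$ be solutions of size $R$ on $[-T,T]$ of $(E_a)$ and $(E_b)$ respectively. Set $w=u-v$ and assume that
$$
\varepsilon:=\|w(0)\|_2^2+\sup_{|t|\leq T}\|(1-\Pi_a)w(t)\|_2\leq1 .
$$
Then $\sup_{|t|\leq T}\|w(t)\|_2^2\leq C\varepsilon^\sigma$, where $C,\sigma>0$ depend only on $R$ and $T$. In particular, two solutions of $(E_\infty)$ of finite size with the same datum coincide.
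\end{proposition}

\begin{proof}
We have $\partial_t\|w\|_2^2=2\Im\an{w,\Pi_a(V_uu)-\Pi_b(V_vv)}$ for almost every $t$. By \eqref{pot}, removing the two projections costs at most $C_R\varepsilon$. Next, $V_uu-V_vv=V_uw+(V_u-V_v)v$. The first term does not contribute to the imaginary part, and $|V_u-V_v|\leq(|u|+|v|)|w|$. Hence
$$
\big|\partial_t\|w\|_2^2\big|\leq C_R\varepsilon+4\int_M(|u|^2+|v|^2)|w|^2 .
$$

Fix $t$ and $n\in\N$. Take $\zeta$ as in \eqref{rep} for $u(t)$, and let $r=|(1-\Pi_n)\zeta|$. By \eqref{gauge} and \eqref{parseval},
$$
|u|\leq\|\Pi_nu\|_\infty+\sqrt m+r .
$$
We have $\|r\|_2\leq2^{-n}R$ and $\|r\|_3^2\leq\|r\|_2\|r\|_6\leq C_R2^{-n}$. Since $|w|^2\leq4m+2V_u+2V_v$, H\"older's inequality and \eqref{pot} give
$$
\int_Mr^2|w|^2\leq C_R(\|r\|_2^2+\|r\|_3^2)\leq C_R2^{-n}.
$$
Arguing in the same way for $v$, we find
$$
\big|\partial_t\|w\|_2^2\big|\leq C_R\big(1+\|\Pi_nu\|_\infty^2+\|\Pi_nv\|_\infty^2\big)\|w\|_2^2+C_R(\varepsilon+2^{-n}).
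$$

Let $I\subset[-T,T]$ have length $2^{-\ell}$, let $t_0\in I$, and set $\delta(t)=\|w(t)\|_2^2+\varepsilon$. Gronwall's lemma and Proposition \ref{prop-log} give, for every $n$,
$$
\sup_I\delta\leq C_{R,\ell}\,\exp(C_R2^{-\ell}n)\,\big(\delta(t_0)+2^{-n}\big).
$$
Fix $\ell=\ell(R)$ so large that the exponential is at most $2^{n/2}$. Take the least $n$ with $2^{-n}\leq\delta(t_0)$, or let $n\to\infty$ if $\delta(t_0)=0$. This yields
$$
\sup_I\delta\leq C_R\big(\delta(t_0)+\delta(t_0)^{1/2}\big).
$$
Starting from $\delta(0)\leq2\varepsilon$, we iterate $2^\ell T$ times in each direction of time.
\end{proof}

\subsection{Global well-posedness in the energy space}

\begin{proposition}\label{prop-gwp}
For every $z_0\in H^1(M,\ell^2)$ there is $z\in\mC(\R,H^1)$ with $z(0)=z_0$ such that $y+z$ solves $(E_\infty)$. The map $(t,z_0)\mapsto z(t)$ is continuous from $\R\times H^1$ to $H^1$. If $z_0$ is one-sided, so is $z(t)$.
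\end{proposition}

The proof uses an energy. For $(t,z)\in\R\times H^1$, write $V=V(t,z)=|z|^2+2\Re\,\overline{y(t)}\cdot z$ and
$$
\mE(t,z)=\|z\|_{H^1}^2+\frac12\|V\|_2^2,\qquad
\mG(t,z)=-2\Im\big(\an{y,Vz}+\an{\nabla y,\nabla(Vz)}\big).
$$
When $M$ is compact, $\mG=0$.

\begin{lemma}\label{lem-en}
(i) We have $|\mG|\leq C\mE$.

(ii) Let $t_k\to t$, and let $z^k$ be bounded in $H^1$ and converge to $z$ in $L^2$. Then $V(t_k,z^k)\to V(t,z)$ in $L^2$ and $\mG(t_k,z^k)\to\mG(t,z)$.

(iii) If $a<\infty$, $z\in\mC^1(I,\Pi_aL^2)$ and $y+z$ solves \eqref{sys}, then $\frac d{dt}\mE(t,z(t))=\mG(t,z(t))$.
\end{lemma}

\begin{proof}
(i) As $y$ and $\nabla y$ are bounded,
$$
|\mG|\leq C\|Vz\|_{W^{1,1}}\leq C\int_M(|z|+|z|^2)(|z|+|\nabla z|).
$$
We conclude by Cauchy--Schwarz and $\|z\|_4^2\leq\|V\|_2+2\sqrt m\|z\|_2$.

(ii) By interpolation $z^k\to z$ in $L^4$, which gives the first claim. Each term of $\mG$ pairs a factor $z^k$ or $\nabla z^k$, which converges weakly in $L^2$, with an expression of degree one or two in $z^k$. The coefficients of this expression converge in $L^\infty$, so it converges strongly in $L^2$.

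(iii) For $h\in W^{1,1}$ we have $\partial_t\an{y,h}=i\an{\nabla y,\nabla h}$, by density of test functions. The map $(t,z)\mapsto Vz$ is continuous from $\R\times H^1$ to $W^{1,1}$, and
$$
\mE(t',z)-\mE(t,z)=\Re\big\langle y(t')-y(t),\,(V(t',z)+V(t,z))z\big\rangle .
$$
So $\mE$ is $\mC^1$ on $\R\times H^1$, with partial derivative in $t$ equal to $-2\Im\an{\nabla y,\nabla(Vz)}$. With $u=y+z$, the variation of $z$ contributes
$$
\partial_t\|z\|_2^2+2\Re\an{\partial_tz,-\Delta z+Vu}.
$$
The first term is $2\Im\an{z,Vu}=-2\Im\an{y,Vz}$. Since $\partial_tz\in\Pi_aL^2$, the second is $2\Re\an{\partial_tz,i\partial_tz}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-gwp}]
For $a<\infty$, the problem
$$
i\partial_tz^a=-\Delta z^a+\Pi_a\big(V(t,z^a)(y+z^a)\big),\qquad z^a(0)=\Pi_az_0,
$$
is an ordinary differential equation in $\Pi_aL^2$, where the $L^2$ and $H^2$ norms are equivalent. Its vector field is continuous, is Lipschitz in $z^a$ on bounded sets, and preserves one-sided families. By Lemma \ref{lem-en} and Gronwall's lemma, $z^a$ is global and $\|z^a(t)\|_{H^1}<R$ on $[-T,T]$, where $R$ depends only on $T$ and on a bound for $\|z_0\|_{H^1}$.

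For $b\geq a$ large, Proposition \ref{prop-stab} applies to $y+z^a$ and $y+z^b$ with $\varepsilon\leq C_R2^{-a}$. So $z^a$ converges in $\mC([-T,T],L^2)$, for every $T$, to some $z$ with $\|z(t)\|_{H^1}\leq R$. The convergence also holds in $L^4$. The nonlinear terms therefore converge in $L^1_{\rm loc}$, and weakly in $L^2$ by \eqref{pot}. Hence $y+z$ is a solution of $(E_\infty)$ of size $R+1$.

We obtain continuity in $H^1$ by a classical argument, see \cite[Chapter 3]{Caz}. Lemma \ref{lem-en}, dominated convergence and the weak lower semicontinuity of the $H^1$ norm give
$$
\mE(t,z(t))\leq\mE(0,z_0)+\int_0^t\mG(s,z(s))\,ds\qquad(t\in\R).
$$
The same construction can be started at time $t$ from $z(t)$. By uniqueness it produces $z$ again, and it gives the reverse inequality. So equality holds.

Now let $z_0^k\to z_0$ in $H^1$ and $t_k\to t$, and let $z^k$ be the corresponding solutions. They are bounded in $H^1$ on bounded time intervals, and by Proposition \ref{prop-stab} they converge to $z$ in $L^2$, uniformly on such intervals. The energy equality and Lemma \ref{lem-en}(ii) give $\mE(t_k,z^k(t_k))\to\mE(t,z(t))$, and then $\|z^k(t_k)\|_{H^1}\to\|z(t)\|_{H^1}$. As $z^k(t_k)$ converges weakly to $z(t)$ in $H^1$, it converges strongly.
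\end{proof}

\section{Consequences at the operator level}\label{sec-op}

\subsection{From operators to families}

For uniqueness we must show that every solution of \eqref{eqop} comes from the system. Its potential is unbounded and does not come with a propagator, so we truncate it.

\begin{proposition}\label{prop-lift}
Let $\gamma\in\mC(\R,\Sigma_f)$ solve \eqref{eqop}, and let $z_0\in H^1(M,\ell^2)$ satisfy $\gamma(0)=\gamma_{y(0)+z_0}$. Then $\gamma(t)=\gamma_{y(t)+z(t)}$ for all $t$, where $z$ is given by Proposition \ref{prop-gwp}.
\end{proposition}

Let $V=\rho_\gamma-m\in\mC(\R,L^2\cap L^3)$ and $V_n=\min(V,n)$. Since $V\geq-m$, multiplication by $V_n(t)$ is bounded, self-adjoint and strongly continuous in $t$. The linear equation
$$
i\partial_tW_n=S(-t)V_n(t)S(t)W_n,\qquad W_n(0)=1,
$$
thus has a unitary, strongly $\mC^1$ solution, and $U_n(t)=S(t)W_n(t)$ is the propagator of $-\Delta+V_n$.

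\begin{lemma}\label{lem-conj}
For every $t$, $U_n(t)\gamma(0)U_n(t)^*\to\gamma(t)$ in operator norm.
\end{lemma}

\begin{proof}
Representing $\gamma$ by a family and using Cauchy--Schwarz, we get the pointwise bound $|\gamma\phi|^2\leq\rho_\gamma\an{\phi,\gamma\phi}$. Hence, for any measurable function $h$,
\begin{equation}\label{mult}
\|h\gamma\|^2\leq\|\gamma\|\int_M|h|^2(m+V).
\end{equation}
In particular $V\gamma$ and $[V,\gamma]=V\gamma-(V\gamma)^*$ are bounded, locally uniformly in $t$.

As $H^2\subset L^\infty$, the identity \eqref{weak} extends to $\phi,\psi\in H^2$, with a right-hand side that is continuous in $t$. Since $\gamma$ is norm continuous, the product rule gives
$$
i\partial_t\an{S(t)\phi,\gamma S(t)\psi}=\an{S(t)\phi,[V,\gamma]S(t)\psi}
$$
for $\phi,\psi\in H^2$, and then for $\phi,\psi\in L^2$ by density. A second use of the product rule, now with $W_n$, gives
$$
i\partial_t\an{U_n\phi,\gamma U_n\psi}=\an{U_n\phi,[V-V_n,\gamma]U_n\psi}.
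$$
By \eqref{mult}, for $|t|\leq T$,
$$
\|U_n(t)^*\gamma(t)U_n(t)-\gamma(0)\|\leq2\int_{-T}^T\Big(\|\gamma\|\int_{\{V>n\}}V^2(m+V)\,dx\Big)^{1/2}ds .
$$
The right-hand side tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lift}]
We work on $[-T,T]$ and set $u^n(t)=U_n(t)(y(0)+z_0)$. We have $(i\partial_t+\Delta-V_n)(u_j^n-y_j)=V_ny_j$. Since $U_n$ is unitary and $|V_n|\leq|V|$,
\begin{equation}\label{dom}
\|u^n_j(t)-y_j(t)\|_2\leq\beta_j:=\|z_{0,j}\|_2+\int_{-T}^T\|Vy_j\|_2\,ds .
\end{equation}
By Minkowski's inequality, $\|\beta\|_{\ell^2}\leq\|z_0\|_2+\sqrt m\int_{-T}^T\|V\|_2<\infty$.

For $\phi\in\mC_c^\infty(M)$ and fixed $j$, the quantity $i\partial_t\an{\phi,u_j^n}=\an{(-\Delta+V_n)\phi,u_j^n}$ is bounded uniformly in $n$ and $t$. By the Arzel\`a--Ascoli theorem and a diagonal extraction, we may assume that $u_j^n(t)\rightharpoonup u_j(t)$ in $L^2$ for all $j$ and $t$, with $u_j$ weakly continuous. As $V_n\phi\to V\phi$ in $L^2$, the limit satisfies $i\partial_tu_j+\Delta u_j=Vu_j$.

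For $\phi\in L^2$, \eqref{dom} bounds $|\an{\phi,u_j^n(t)}|$ by $|\an{\phi,y_j(t)}|+\beta_j\|\phi\|_2$, which is square summable in $j$. Dominated convergence and Lemma \ref{lem-conj} give
$$
\sum_j|\an{\phi,u_j(t)}|^2=\lim_n\an{\phi,U_n(t)\gamma(0)U_n(t)^*\phi}=\an{\phi,\gamma(t)\phi}.
$$
Thus $\gamma_{u(t)}=\gamma(t)$. It follows that $V=V_u$, and that $u(t)\in\mB_R$ for any $R>\max_{|t|\leq T}\dist(\gamma(t),\gamma_f)$. By \eqref{pot}, $Vu$ is bounded in $L^2$, so Duhamel's formula gives $u-y\in\mC([-T,T],L^2)$. Therefore $u$ is a solution of size $R$ of $(E_\infty)$ with datum $y(0)+z_0$. By Proposition \ref{prop-stab}, $u=y+z$.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
We have already seen that $(\Sigma_f,\dist)$ is a metric space. Let $\gamma_0\in\Sigma_f$ and write $\gamma_0=\gamma_{y(0)+z_0}$ with $z_0\in H^1$ one-sided. Let $u=y+z$ be given by Proposition \ref{prop-gwp}, and set $\gamma(t)=\gamma_{u(t)}$.

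\emph{Existence.} As $z(t)$ is one-sided, we can define an operator $Z(t)$ by $Z(t)e_j=z_j(t)$. Then $u_j(t)=(f(D)S(t)+Z(t))e_j$, so
$$
\gamma(t)=A(t)A(t)^*,\qquad A(t)=f(D)+Z(t)S(-t).
$$
The map $t\mapsto(1-\Delta)^{1/2}Z(t)$ is continuous in Hilbert--Schmidt norm. This remains true after multiplication by the strongly continuous unitary group $S(-t)$. Hence $\gamma(t)\in\Sigma_f$, and Lemma \ref{lem-dist}(i), applied to the families $(A(t)e_j)_j$, gives $\gamma\in\mC(\R,\Sigma_f)$.

Set $c_\phi=(\an{\phi,u_j})_j\in\ell^2$, so that $\an{\phi,\gamma\psi}=\overline{c_\psi}\cdot c_\phi$. For $\phi\in\mC_c^\infty(M)$, the system reads $i\partial_tc_\phi=c_{H\phi}$, and $c_{H\phi}$ is locally bounded in $\ell^2$. The product rule gives \eqref{weak}.

\emph{Uniqueness.} By Proposition \ref{prop-lift}, every solution in $\mC(\R,\Sigma_f)$ with datum $\gamma_0$ equals $\gamma$.

\emph{Continuity.} Let $\gamma_0^k\to\gamma_0$ in $\Sigma_f$, and let $\gamma^k$ be the corresponding solutions. By Lemma \ref{lem-dist}(ii), $\gamma_0^k=\gamma_{y(0)+z_0^k}$ with $z_0^k\to z_0$ in $H^1$. Proposition \ref{prop-lift} gives $\gamma^k=\gamma_{y+z^k}$, where $z^k$ has datum $z_0^k$. By Lemma \ref{lem-dist}(i) and Proposition \ref{prop-gwp}, for every $T$,
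\[
\sup_{|t|\leq T}\dist(\gamma^k(t),\gamma(t))\leq\sup_{|t|\leq T}\|z^k(t)-z(t)\|_{H^1}\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
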